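\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{esint}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\bdy}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oH}{\overline{\mathcal{H}}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Traces of functions of bounded variation\\ by rounding to integers
\thanks{{\it Keywords\,}: BV functions, traces, metric measure spaces,
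coarea formula, mean oscillation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lahti and Shanmugalingam that BV
functions have boundary traces on every bounded open set that carries a
doubling measure and a $(1,1)$-Poincar\'e inequality. The coarea formula
reduces the theorem to integer-valued functions, and for these a trace exists
wherever the mean oscillation tends to zero. No fine properties of BV
functions or of sets of finite perimeter are used. The same lemmas give the
$L^1$ estimate for the trace.
\end{abstract}

\section{Introduction}

To pose a boundary value problem for functions of least gradient in an open set
$\Om$, one must assign boundary values to a function $u\in\BV(\Om)$. The natural
candidate at $x\in\bdy$ is the limit, as $r\to0$, of the averages of $u$ over
$B(x,r)\cap\Om$. For Euclidean Lipschitz domains it is classical that this limit
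exists almost everywhere on the boundary, see \cite[Chapter~3]{AFP}.

In metric measure spaces, Lahti and Shanmugalingam \cite[Theorem~3.4]{LS} showed
that it suffices for $\Om$ to be bounded and to satisfy the doubling condition
and a $(1,1)$-Poincar\'e inequality. Their proof extends $u$ to
$\overline{\Om}$, using the density of Lipschitz functions in $N^{1,1}(\Om)$,
and transfers the Poincar\'e inequality to $\overline{\Om}$. It then applies two
substantial results there. One is the decomposition of the variation measure
\cite{AMP}, which rests on Ambrosio's structure theorem for sets of finite
perimeter \cite{A}. The other is the Lebesgue point theorem of Kinnunen, Korte,
Shanmugalingam and Tuominen \cite{KKST2}. The local version of the trace theorem
in \cite[Section~3]{L} is proved along the same route. Rough traces are compared
with these traces in \cite{BM}. A different approach, due to Mal\'y \cite{Ma},
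treats Sobolev functions whose exponent exceeds the codimension of the boundary;
in the limiting case, which is the one at issue here, it requires a logarithmic
weight.

The purpose of this paper is to prove the trace theorem,
Theorem~\ref{thm:trace} below, directly from the coarea formula, the
Sobolev--Poincar\'e inequality and the $5$-covering lemma. A standard covering
argument shows that the mean oscillation of $u$ tends to zero at almost every
boundary point. This alone does not force the averages to converge, since they
may drift slowly. The averages of an \emph{integer-valued} function cannot
drift: they must stay near $\Z$, and so they stay near a single integer. By the
coarea formula, $u$ is a uniform limit of multiples of integer-valued BV
functions, and the theorem follows. In particular, no separate argument is
needed to show that the trace is finite.

Each of these steps has precedents. The covering argument is the one in
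\cite[Lemma~6.4]{LS}. Choosing good levels by the coarea formula is a standard
device; it appears in the Euclidean theory of Lebesgue points of BV functions
\cite[Section~5.9]{EG}, and an averaging over shifts similar to ours appears in
\cite{DI}. The observation about integers is a one-point form of the fact that
integer-valued VMO functions on a connected domain are constant, see \cite{BN}.
Our contribution is to combine these facts into a proof of the trace theorem.

The paper is organized as follows. Section~2 contains the definitions and the
standard results that we quote, and Section~3 contains the proof. The remaining
sections are supplements on which that proof does not depend. Section~4 concerns
the exponent $Q/(Q-1)$ in the theorem. The number $Q$ is introduced in \cite{LS}
as a dimension of the ambient measure, but the proof there takes place in
$\overline{\Om}$ and yields the dimension of the measure restricted to $\Om$.
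We use the latter. We show that the ambient dimension can be used under the
measure density condition, and that otherwise it cannot in general. In Section~5
we obtain the $L^1$ estimate \cite[Theorem~5.5]{LS} from the same lemmas.

\section{Preliminaries}

Let $(X,d)$ be a complete metric space with a Borel regular measure $\mu$. We
assume that $\mu$ is \emph{doubling}, that is,
$0<\mu(2B)\le C_d\,\mu(B)<\infty$ for all balls $B$, where
$tB:=B(x,tr)$ if $B=B(x,r)$. A Borel function $g\ge0$ is an \emph{upper
gradient} of a real-valued function $f$ if $|f(x)-f(y)|\le\int_\gamma g\,ds$ for
every rectifiable curve $\gamma$ with end points $x,y$. We also assume that $X$
supports a \emph{$(1,1)$-Poincar\'e inequality}: for some $C_P>0$ and
$\lambda\ge1$,
\[
\fint_{B}\Big|f-\fint_B f\,d\mu\Big|\,d\mu\le C_P\,r\fint_{\lambda B}g\,d\mu
\]
whenever $B$ is a ball of radius $r$, $f$ is locally integrable and $g$ is an
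upper gradient of $f$. The letter $C$ denotes constants that depend only on the
constants in the hypotheses.

For $U\subset X$ open and $u\in L^1_{\loc}(U)$, let
\[
\|Du\|(U):=\inf\ \liminf_{i\to\infty}\int_U g_i\,d\mu,
\]
where the infimum is over locally Lipschitz functions $u_i\to u$ in
$L^1_{\loc}(U)$ and upper gradients $g_i$ of $u_i$ in $U$. The class $\BV(U)$
consists of the $u\in L^1(U)$ with $\|Du\|(U)<\infty$. Its norm is
$\|u\|_{L^1(U)}+\|Du\|(U)$, and we write $P(E,U):=\|D\chi_E\|(U)$. We use two
basic facts due to Miranda \cite[Theorem~3.4 and Proposition~4.2]{M}. If
$u\in\BV(U)$, then $\|Du\|$ extends to a finite Radon measure on $U$. For every
$u\in L^1_{\loc}(U)$, the coarea formula
\begin{equation}\label{eq:coarea}
\|Du\|(U)=\int_{-\infty}^\infty P(\{u>t\},U)\,dt
\end{equation}
holds.

Throughout, $\Om\subset X$ is a bounded open set with nonempty boundary, and
$\omu(A):=\mu(A\cap\Om)$. For $u\in\BV(\Om)$ we likewise regard $\|Du\|$ as a
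measure on $X$ carried by $\Om$. The codimension one Hausdorff measure is
$\cH:=\lim_{\delta\to0}\cH_\delta$, where
\[
\cH_\delta(A):=\inf\Big\{\sum_j\frac{\mu(B(x_j,r_j))}{r_j}:\
A\subset\bigcup_jB(x_j,r_j),\ r_j\le\delta\Big\}.
\]
Using $\omu$ in place of $\mu$, and centers in $\overline{\Om}$, gives
$\oH_\delta$ and $\oH$. The \emph{measure density condition} requires a constant
$c_m>0$ such that, for $\cH$-a.e.\ $x\in\bdy$,
\begin{equation}\label{eq:density}
\omu(B(x,r))\ge c_m\,\mu(B(x,r))\qquad\text{for all }0<r<\diam\Om.
\end{equation}

For the rest of this section and in Section~3, we assume that the metric measure
space $(\Om,d,\omu)$ is doubling and supports a $(1,1)$-Poincar\'e inequality.
If $x\in\overline{\Om}$ and $y\in\Om\cap B(x,r/2)$, then $B(y,r/2)\subset B(x,r)$
and $B(x,2r)\subset B(y,4r)$. Hence there is $C_0\ge1$ with
\begin{equation}\label{eq:doubling}
0<\omu(B(x,2r))\le C_0\,\omu(B(x,r))\qquad\text{for all }x\in\overline{\Om},\ r>0.
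\end{equation}
Fix any $Q>1$ for which
\begin{equation}\label{eq:Q}
\frac{\omu(B(y,r))}{\omu(B(x,R))}\ge\frac1C\Big(\frac rR\Big)^Q
\qquad\text{for }x\in\Om,\ y\in\Om\cap B(x,R),\ 0<r\le R.
\end{equation}
Such exponents exist by the doubling property. Set $q:=Q/(Q-1)$. For
$u\in L^1(\Om)$ and a ball $B=B(x,r)$ centered in $\overline{\Om}$, write
\[
u_B:=\fint_B u\,d\omu,\qquad
\omega(u,x,r):=\Big(\fint_B|u-u_B|^q\,d\omu\Big)^{1/q}.
\]

The last result that we quote is the Sobolev--Poincar\'e inequality, see
\cite[Theorem~5.1]{HK} or \cite[Theorem~4.21]{BB}. It does not require the space
to be complete, and for $(\Om,d,\omu)$ it says that there is $\sigma\ge1$ with
\begin{equation}\label{eq:SP}
\omega(f,y,r)\le Cr\fint_{B(y,\sigma r)}g\,d\omu
\end{equation}
for all $y\in\Om$ and $r>0$, all bounded measurable $f$ on $\Om$, and all upper
gradients $g$ of $f$ in $\Om$. As usual, it passes to BV functions: with
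$\tau:=4\sigma$,
\begin{equation}\label{eq:SPBV}
\omega(u,x,r)\le Cr\,\frac{\|Du\|(B(x,\tau r))}{\omu(B(x,r))}
\qquad\text{for }u\in\BV(\Om),\ x\in\overline{\Om},\ r>0.
\end{equation}
We recall why. Take $u_i,g_i$ as in the definition of $\|Du\|(\Om)$, with
$u_i\to u$ a.e.\ and $\int_\Om g_i\,d\mu\to\|Du\|(\Om)$. After truncation at
$\pm i$, each $u_i$ is bounded. Let $B=B(x,r)$ and
$F=\{z:d(z,x)\le3\sigma r\}$. Since
$\liminf_i\int_{\Om\setminus F}g_i\,d\mu\ge\|Du\|(\Om\setminus F)$, we have
$\limsup_i\int_Fg_i\,d\omu\le\|Du\|(F)$. Applying \eqref{eq:SP} on
$B(y,2r)\supset B$ for some $y\in B\cap\Om$, and using \eqref{eq:doubling}, we get
\[
\Big(\fint_B\fint_B|u_i(z)-u_i(w)|^q\,d\omu(z)\,d\omu(w)\Big)^{1/q}
\le\frac{Cr}{\omu(B)}\int_Fg_i\,d\omu .
\]
Fatou's lemma and Jensen's inequality now give \eqref{eq:SPBV}.

\section{Traces of $\BV$ functions}

\begin{definition}
A real number $Tu(x)$ is the \emph{trace} of $u$ at $x\in\bdy$ if
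$\fint_{B(x,r)}|u-Tu(x)|\,d\omu\to0$ as $r\to0$.
\end{definition}

We first show that a BV function can be rounded to integer values without
leaving the class.

\begin{lemma}\label{lem:round}
For every $u\in\BV(\Om)$ there is an integer-valued $v\in\BV(\Om)$ with
$|u-v|\le1$.
\end{lemma}

\begin{proof}
For $0<\theta<1$ let $v_\theta:=\lceil u-\theta\rceil$. Then $|u-v_\theta|\le1$,
so $v_\theta\in L^1(\Om)$. If $n\in\Z$ and $n\le t<n+1$, then
$\{v_\theta>t\}=\{u>n+\theta\}$. Using \eqref{eq:coarea} twice,
\[
\int_0^1\|Dv_\theta\|(\Om)\,d\theta
=\int_0^1\sum_{n\in\Z}P(\{u>n+\theta\},\Om)\,d\theta=\|Du\|(\Om)<\infty .
\]
Thus $v=v_\theta$ works for almost every $\theta$.
\end{proof}

Next we see that small oscillation traps the averages of such a function near
one integer. Let $\eps_0:=1/(C_0+3)$.

\begin{lemma}\label{lem:integer}
Let $v\in L^1(\Om)$ be integer-valued, let $x\in\bdy$, and suppose that
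$\omega(v,x,r)\le\eps_0$ for all $0<r\le R$. Then there is $n\in\Z$ such that
\[
|v_{B(x,r)}-n|\le\omega(v,x,r)\qquad\text{for all }0<r\le R.
\]
\end{lemma}

\begin{proof}
Let $n(r)$ be an integer nearest to $v_{B(x,r)}$. Then
$|v_{B(x,r)}-n(r)|\le|v_{B(x,r)}-v|$ at every point of $\Om$, and averaging gives
$|v_{B(x,r)}-n(r)|\le\omega(v,x,r)$. For $r/2\le s\le r\le R$,
\eqref{eq:doubling} gives $|v_{B(x,s)}-v_{B(x,r)}|\le C_0\,\omega(v,x,r)$. Hence
$|n(s)-n(r)|\le(C_0+2)\eps_0<1$, and so $n(\cdot)$ is constant on $(0,R]$.
\end{proof}

Finally, the oscillation is indeed small, because $\|Du\|$ has little mass near
$\bdy$.

\begin{lemma}\label{lem:vmo}
If $u\in\BV(\Om)$, then $\lim_{r\to0}\omega(u,x,r)=0$ for $\oH$-a.e.\
$x\in\bdy$. Under the measure density condition, this holds for $\cH$-a.e.\
$x\in\bdy$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. It suffices to show that the set $A$ of points $x\in\bdy$ with
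$\limsup_{r\to0}\omega(u,x,r)>\eps$ is null. Let $0<\delta<\diam\Om$. By
\eqref{eq:SPBV}, each point of $A$ is the center of a ball $B$ of radius
$r<\delta$ with $\omu(B)/r\le C\eps^{-1}\|Du\|(\tau B)$. The $5$-covering lemma
selects countably many of these balls $B_j$, with radii $r_j$, such that the
balls $\tau B_j$ are disjoint and the balls $5\tau B_j$ cover $A$. By
\eqref{eq:doubling},
\[
\oH_{5\tau\delta}(A)\le C\sum_j\frac{\omu(B_j)}{r_j}
\le\frac C\eps\,\|Du\|\big(\{y\in\Om:\dist(y,\bdy)<\tau\delta\}\big).
\]
As $\delta\to0$, the sets on the right decrease to the empty set. Thus
$\oH(A)=0$.

Under the measure density condition, first remove from $A$ the $\cH$-null set
where \eqref{eq:density} fails. Then $\mu(5\tau B_j)\le C\,\omu(B_j)$, so the
same estimate holds for $\cH_{5\tau\delta}(A)$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{LS}}]\label{thm:trace}
Let $\Om$ be a bounded open set on which $\mu$ is doubling and which supports a
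$(1,1)$-Poincar\'e inequality, and let $Q>1$ satisfy \eqref{eq:Q}. There is a
linear operator $T$ on $\BV(\Om)$ such that for every $u\in\BV(\Om)$,
\begin{equation}\label{eq:trace}
\lim_{r\to0}\fint_{B(x,r)\cap\Om}|u-Tu(x)|^{Q/(Q-1)}\,d\mu=0
\end{equation}
for $\oH$-a.e.\ $x\in\bdy$. If $\Om$ satisfies the measure density condition,
then \eqref{eq:trace} holds for $\cH$-a.e.\ $x\in\bdy$.
\end{theorem}

\begin{proof}
For each $k\in\N$, Lemma~\ref{lem:round} gives an integer-valued
$v_k\in\BV(\Om)$ with $|ku-v_k|\le1$. By Lemma~\ref{lem:vmo}, at almost every
$x\in\bdy$, in the relevant sense, $\omega(u,x,r)$ and each $\omega(v_k,x,r)$
tend to zero as $r\to0$. Fix such a point $x$.

By Lemma~\ref{lem:integer}, $(v_k)_{B(x,r)}$ converges to an integer as $r\to0$.
Since
\[
\Big|u_{B(x,r)}-\frac1k(v_k)_{B(x,r)}\Big|\le\frac1k\qquad\text{for all }r>0,
\]
the function $r\mapsto u_{B(x,r)}$ is a uniform limit of functions that have
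finite limits at $0$. Therefore
\[
Tu(x):=\lim_{r\to0}u_{B(x,r)}
\]
exists and is finite. This formula is linear in $u$, and
\[
\Big(\fint_{B(x,r)}|u-Tu(x)|^q\,d\omu\Big)^{1/q}
\le\omega(u,x,r)+|u_{B(x,r)}-Tu(x)|\to0.\qedhere
\]
\end{proof}

\section{The exponent $Q$, and an example}

Call $Q>1$ an \emph{ambient exponent} if \eqref{eq:Q} holds with $(X,\mu)$ in
place of $(\Om,\omu)$. Under the measure density condition, every ambient
exponent can be used in Theorem~\ref{thm:trace}. The only point to check is that
the exceptional set allowed in \eqref{eq:density} does no harm.

\begin{proposition}\label{prop:ambient}
If a bounded open set $\Om$ satisfies the measure density condition, then
$\mu(B(y,r))\le C\,\omu(B(y,r))$ for all $y\in\Om$ and $0<r<\diam\Om$.
Consequently $\mu$ is doubling on $\Om$, and every ambient exponent satisfies
\eqref{eq:Q}.
\end{proposition}

\begin{proof}
If $B(y,r/2)$ contains a point $x\in\bdy$ satisfying \eqref{eq:density}, the
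estimate follows from $B(x,r/2)\subset B(y,r)\subset B(x,2r)$. Otherwise
$N:=\bdy\cap B(y,r/2)$ is $\cH$-null. Given $\eps>0$, choose for each $k\in\N$ a
cover of $N$ by balls $B_{k,j}$ of radii $r_{k,j}\le1/k$, in such a way that
$\sum_{k,j}\mu(B_{k,j})/r_{k,j}<\eps$. Set
\[
g:=\sum_{k,j}\frac{\chi_{2B_{k,j}}}{r_{k,j}}+\infty\cdot\chi_{X\setminus B(y,r/4)}.
\]
A curve $\gamma$ from $\Om$ to $X\setminus\Om$ meets $\bdy$. If it meets $N$,
then it crosses $2B_{k,j}\setminus B_{k,j}$ for some $k,j$. If it does not, then
it has positive length outside $B(y,r/4)$. In both cases
$\int_\gamma g\,ds\ge1$. So $g$ is an upper gradient of $\chi_\Om$, and
$\int_{B(y,r/4)}g\,d\mu\le C_d\,\eps$. Letting $\eps\to0$ in the Poincar\'e
inequality of $X$ shows that $\chi_\Om$ is a.e.\ constant on
$B(y,r/(4\lambda))$. The constant is $1$ because $\Om$ is open, and the estimate
follows from the doubling property of $\mu$.

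For $r<\diam\Om$, the two consequences now follow from the corresponding
properties of $\mu$. For larger $r$ they hold because $\omu(B(y,r))$ is then
comparable to $\mu(\Om)$.
\end{proof}

Without the measure density condition, \eqref{eq:trace} can fail for an ambient
exponent on a set of positive $\oH$-measure. Thus the exponent in
Theorem~\ref{thm:trace} has to be that of $\omu$.

\begin{example}
Equip $X=\R^2$ with the maximum norm and Lebesgue measure, so that $2$ is an
ambient exponent. Let $K\subset[0,1]$ be a Cantor set of positive length
containing $0$ and $1$, with gaps $I_j=(c_j-\ell_j,c_j+\ell_j)$. We place a cusp
over each gap:
\begin{gather*}
S_j:=\{(s,t):0\le t<\ell_j,\ |s-c_j|<(\ell_j-t)^2/\ell_j\},\\
\Om:=\big((0,1)\times(-1,0)\big)\cup\bigcup_jS_j .
\end{gather*}

We check the hypotheses of Theorem~\ref{thm:trace}. Let $z=(a,b)\in\Om$, and
suppose first that $r\le1/5$ and $b-3r\ge-1$. For $-1<t\le b$, let $J(t)$ be the
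component of $\{s:(s,t)\in\Om\}$ containing $a$. Its length $L(t)$ equals $1$ if
$t<0$, and equals $2(\ell_j-t)^2/\ell_j$ if $t\ge0$ and $z\in S_j$. Put
\[
I:=J(b-2r)\cap(a-2r,a+2r),\qquad U:=\Om\cap\big(I\times(b-3r,b+2r)\big).
\]
Then $B(z,2r)\cap\Om\subset U\subset B(z,3r)$. The first inclusion is clear if
$b<2r$. If $b\ge2r$, it holds because $|a-c_j|<\ell_j-b\le\ell_j-2r$, so that
$B(z,2r)$ lies over $I_j$. Moreover,
\[
|I|\le\min\{4r,L(b-2r)\}\le16\min\{r,L(b-r/2)\}.
\]
Indeed, $L(b-r/2)$ equals $1$ if $b<r/2$, is at least $r/4$ if $r/2\le b<2r$,
and is at least $L(b-2r)/16$ if $b\ge2r$. The part of $B(z,r)\cap\Om$ below
height $b-r/2$ therefore has area at least $r|I|/32$, while $|U|\le5r|I|$. This
gives the doubling condition.

The vertical sections of $U$ are intervals of length at most $5r$ that cross the
rectangle $V:=I\times(b-3r,b-2r)\subset U$. Compare a function $f$ with its
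averages over the vertical sections of $V$, and apply the one-dimensional
Poincar\'e inequality on $I$ to these averages. This gives
$\int_U|f-f_V|\le Cr\int_U|\nabla f|$, and hence the Poincar\'e inequality on
$B(z,r)\cap\Om$.

Two cases remain. If $r\le1/5$ and $b-3r<-1$, then $B(z,r)\cap\Om$ and
$B(z,2r)\cap\Om$ are rectangles with sides comparable to $r$. If $r>1/5$, then
$|B(z,r)\cap\Om|$ is bounded below, and we argue as above with $U=\Om$ and
$V=(0,1)\times(-1,0)$.

Now let $u_j(s,t):=(\ell_j-t)^{-3/2}-\ell_j^{-3/2}$ on $S_j$, and $u_j:=0$
elsewhere in $\Om$. Integrating over horizontal sections shows that
$u_j\in\BV(\Om)$ and $u_j\notin L^2(S_j)$. Let
$u:=\sum_j2^{-j}u_j/\|u_j\|_{\BV(\Om)}\in\BV(\Om)$. Every ball centered at a
point $x\in K\times\{0\}\subset\bdy$ contains some $S_j$, so
\[
\int_{B(x,r)\cap\Om}|u-c|^2\,d\mu=\infty\qquad\text{for all }r>0\text{ and }c\in\R.
\]
At these points $\omu(B(x,r))\ge r^2$ for $r\le1$. With \eqref{eq:doubling},
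this gives $\oH(K\times\{0\})\ge|K|/(2C_0)>0$.
\end{example}

\section{$L^1$ estimates for traces}

Lemma~\ref{lem:integer} also gives the trace inequality, without extending $u$
outside $\Om$. The reduction to level sets is in the manner of Maz'ya
\cite[Section~9.5]{Maz}. The covering step is a boxing argument, as in
\cite{KKST1} and \cite[Proposition~5.2]{LS}.

\begin{theorem}[{\cite[Theorem 5.5]{LS}}]
Let $\Om$ be a bounded open set supporting a $(1,1)$-Poincar\'e inequality.
Suppose that every $x\in\bdy$ satisfies \eqref{eq:density} and
\[
\cH(\bdy\cap B(x,r))\le C_{\bdy}\frac{\mu(B(x,r))}{r}
\qquad\text{for }0<r<2\diam\Om.
\]
Then there is a constant $C$, which may also depend on $\diam\Om$, such that
\[
\int_{\bdy}|Tu|\,d\cH\le C\|u\|_{\BV(\Om)}\qquad\text{for all }u\in\BV(\Om).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:ambient}, $\mu$ is doubling on $\Om$, so Section~3
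applies. The trace is Borel measurable where it is defined, because
$\omu(B(x,r))$ and $\int_{B(x,r)}u^\pm\,d\omu$ are lower semicontinuous in $x$.
Put $R:=2\diam\Om$. The hypotheses give $\cH(\bdy)\le C\mu(\Om)/R$, and then
\begin{equation}\label{eq:upper}
\cH(\bdy\cap B(x,r))\le C\,\frac{\omu(B(x,r))}{r}
\qquad\text{for }x\in\bdy,\ 0<r\le5\tau R.
\end{equation}

Let $E\subset\Om$ satisfy $P(E,\Om)<\infty$, and let $A_E$ be the set of
$x\in\bdy$ with $(\chi_E)_{B(x,r)}\to1$ as $r\to0$. We claim that
\begin{equation}\label{eq:sets}
\cH(A_E)\le C\big(\mu(E)+P(E,\Om)\big).
\end{equation}
This is clear if $\mu(E)\ge\mu(\Om)/2$. Otherwise $(\chi_E)_{B(x,R)}<1/2$, so
for $x\in A_E$ the averages $(\chi_E)_{B(x,r)}$, $0<r\le R$, do not all lie
within $\eps_0\le1/4$ of one integer. By Lemma~\ref{lem:integer},
$\omega(\chi_E,x,r)>\eps_0$ for some $r\le R$. By \eqref{eq:SPBV}, the ball
$B=B(x,r)$ then satisfies $\omu(B)/r\le C\|D\chi_E\|(\tau B)$. Select balls
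$B_j$ from among these as in Lemma~\ref{lem:vmo}. By \eqref{eq:upper},
\[
\cH(A_E)\le\sum_j\cH(\bdy\cap5\tau B_j)\le C\sum_j\frac{\omu(B_j)}{r_j}
\le CP(E,\Om),
\]
which proves \eqref{eq:sets}.

Finally, let $E_t:=\{|u|>t\}$. If $|Tu(x)|>t$, then $x\in A_{E_t}$ by
Chebyshev's inequality. So \eqref{eq:sets}, \eqref{eq:coarea} and the inequality
$\|D|u|\|(\Om)\le\|Du\|(\Om)$ give
\[
\int_{\bdy}|Tu|\,d\cH\le C\int_0^\infty\big(\mu(E_t)+P(E_t,\Om)\big)\,dt
\le C\|u\|_{\BV(\Om)}.\qedhere
\]
\end{proof}

\end{document}
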